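# Traces and invariant means beyond essential freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starling identified the traces on the C\*-algebra of a Boolean inverse monoid with its invariant means when the associated groupoid is Hausdorff, principal and has weak containment. We give a necessary and sufficient condition for this identification on the reduced algebra, valid in particular for all Hausdorff groupoids whose reduced algebra is exact. For the essential algebra, with no Hausdorff assumption, we determine exactly which affine maps occur as the map from traces to invariant means. In particular, an invariant mean need not extend to a trace, which answers a question of Miller and Scarparo.

## 1. Introduction

Throughout, $G$ is a second countable étale groupoid, not necessarily Hausdorff, with compact Hausdorff unit space $G^0$. Let $M(G)$ be its simplex of invariant probability measures. "Trace" means tracial state, and $T(A)$ is the trace simplex of $A$.

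Restriction of functions to $G^0$ extends to a positive contraction $E$ from $C^*(G)$ to the bounded Borel functions on $G^0$, and $E$ factors through $C_r^*(G)$. The essential algebra [KM] is
$$C^*_{\rm ess}(G)=C^*(G)/\{a: E(a^*a)\text{ vanishes off a meagre set}\}.$$
It equals $C_r^*(G)$ when $G$ is Hausdorff. Restricting traces to $C(G^0)$ gives continuous affine maps
$$R_r:T(C_r^*(G))\to M(G),\qquad R_{\rm ess}:T(C^*_{\rm ess}(G))\to M(G).$$
The first is onto, because $\mu$ extends to the canonical trace $a\mapsto\int E(a)\,d\mu$.

The ample groupoids in our class are exactly the tight groupoids of countable Boolean inverse monoids $S$. For these, $C_B^*(S)=C^*(G)$, and $M(G)$ is the space $M(S)$ of normalized invariant means. Starling's condition (H) says that $G$ is Hausdorff. His main theorem [St] gives $T(C_B^*(S))\cong M(S)$ if $G$ is Hausdorff and principal and $C^*(G)=C_r^*(G)$.

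### Best previous results

**Full algebra.** A measure $\mu\in M(G)$ has a unique tracial extension to $C^*(G)$ if and only if it is *essentially free*, meaning that $\mu$-almost every isotropy group $G_x^x$ is trivial. See [N, NS, LZ, MS].

**Reduced algebra.** Essential freeness is sufficient for uniqueness but is not necessary. For a discrete group, Breuillard, Kalantar, Kennedy and Ozawa [BKKO] proved that every trace on the reduced algebra vanishes off the amenable radical $\operatorname{Rad}$. Crossed products are treated in [BK, U]. For Hausdorff groupoids, Li and Zhang [LZ] proved that essential freeness is necessary provided the "fixed point trace" is continuous for the reduced norm.

Christensen and Neshveyev [CN] reduced the general problem to certain possibly exotic completions $C_e^*(G_x^x)$ of the isotropy group algebras. They proved $C^*_e=C^*_r$ for partial actions and some other graded groupoids. For Hausdorff groupoids they proved it on a comeagre set of points [CN2], but a comeagre set can be null.

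**Essential algebra.** Miller and Scarparo [MS] proved that $\mu$ extends to a trace if $\mu$ is essentially free, if all isotropy groups are amenable, or if $G$ is a group bundle. They deduced that $R_{\rm ess}$ is an isomorphism if every invariant measure is essentially free. They left open whether every invariant measure extends.

### New results

Say that $G$ satisfies **(AH)** if every subgroup of an isotropy group that lies in the closure of $G^0$ is amenable. Hausdorff groupoids satisfy (AH), since for them these subgroups are trivial. Recall that exact C\*-algebras are locally reflexive [BO, Chapter 9].

**Theorem A.** *Suppose that $G$ satisfies (AH) and that $C_r^*(G)$ is locally reflexive. Let $\mu\in M(G)$.*

1. *$C_e^*(G_x^x)=C_r^*(G_x^x)$ for every $x\in G^0$.*
2. *A trace on $C^*(G)$ extending $\mu$ factors through $C_r^*(G)$ if and only if its component $\tau_x$, defined by (1) below, vanishes off $\operatorname{Rad}(G_x^x)$ for $\mu$-almost every $x$.*
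3. *$\mu$ has a unique tracial extension to $C_r^*(G)$ if and only if $\operatorname{Rad}(G_x^x)$ is trivial for $\mu$-almost every $x$.*

*Hence $R_r$ is an affine homeomorphism if and only if the condition in 3 holds for every $\mu\in M(G)$.*

*Statements 2 and 3 also hold, without either hypothesis, if $\mu$-almost every isotropy group is amenable.*

The last sentence follows readily from known results and contains Starling's theorem. The new ingredient is statement 1, which needs no group action or grading. Neither of the two hypotheses can be omitted (see the end of Section 2). We do not give a criterion for arbitrary $G$.

Two affine maps are *isomorphic* if affine homeomorphisms of their domains and codomains intertwine them.

**Theorem B.** *Let $\pi:L\to K$ be a continuous affine map of metrizable Choquet simplices, where $K\ne\emptyset$ and $L$ may be empty. The following are equivalent.*

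1. *$\pi$ maps extreme points to extreme points.*
2. *$\pi$ is isomorphic to $R_{\rm ess}$ for some $G$.*
3. *$\pi$ is isomorphic to $R_{\rm ess}$ for the groupoid of germs $G$ of a minimal action of a countable group on the Cantor set, with $C^*_{\rm ess}(G)$ simple and exact.*

The groupoids in 3 are ample, so this is also the complete list of the maps from traces to invariant means for countable Boolean inverse monoids. For example, any closed face of $M(S)$ can be the set of means that extend, and a monoid with a unique mean can have any trace simplex.

**Corollary C.** *For every nonempty metrizable Choquet simplex $K$ there is a minimal effective ample groupoid $G$ with $M(G)\cong K$ such that $C^*_{\rm ess}(G)$ is simple and purely infinite. No invariant measure of $G$ extends to a trace on $C^*_{\rm ess}(G)$.*

Section 2 proves Theorem A. Sections 3–5 prove Theorem B and Corollary C, and are independent of Section 2.

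## 2. The reduced algebra

We use three known results.

**(a) Disintegration** ([N, Theorem 1.3]; see [NS] and [CN, §3] for the non-Hausdorff case). Traces on $C^*(G)$ correspond bijectively to pairs $(\mu,(\tau_x))$ via
$$\tau(f)=\int\sum_{g\in G_x^x}f(g)\tau_x(g)\,d\mu(x).\tag{1}$$
Here $\mu\in M(G)$, and $(\tau_x)$ is a measurable field of traces on $C^*(G_x^x)$, taken modulo null sets and almost everywhere invariant under conjugation by $G$.

**(b) The exotic completion** [CN, Propositions 2.3 and 3.1]. The norm of $C_e^*(G_x^x)$ dominates the reduced norm. A state $\chi$ of $C^*(G_x^x)$ factors through $C_e^*(G_x^x)$ if and only if
$$\varphi(f)=\sum_{g\in G_x^x}f(g)\chi(g)\tag{2}$$
extends to a state of $C_r^*(G)$. The trace (1) factors through $C_r^*(G)$ if and only if almost every $\tau_x$ factors through $C_e^*(G_x^x)$.

**(c) Property C″** [BO, §9.2]. Let $A$ be locally reflexive and let $B$ be any C\*-algebra. Suppose that $\rho_1,\rho_2$ are commuting representations of $A,B$ whose product is continuous for the minimal tensor norm. Then the product of the normal extension $\bar\rho_1$ with $\rho_2$ is continuous for the minimal norm on $A^{**}\odot B$.

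### Proof of Theorem A(1)

Fix $x$, and put $\Gamma=G_x^x$ and $A=C_r^*(G)\subset B(\ell^2G)$. Call a positive definite function on $\Gamma$ *reduced* if it defines a state of $C_r^*(\Gamma)$. Suppose that (2) defines a state $\varphi$ of $A$. By (b), it suffices to show that $\chi$ is reduced.

For $g\in\Gamma$ choose an open bisection $B_g\ni g$ and a function $f_g\in C_c(B_g)$ equal to $1$ near $g$. Let $e=1_{\{x\}}\in A^{**}$. Each $f_g$ commutes with $e$. Also $efe=0$ whenever $f$ in the convolution algebra vanishes on $\Gamma$ [CN, Lemma 2.5]. Hence $u_g=ef_ge$ defines a unitary representation of $\Gamma$ in $eA^{**}e$.

**Step 1: a state on the tensor square.** Extend $\varphi$ to a state $\tilde\varphi$ of $B(\ell^2G)$. Let $V$ be the isometry $\delta_\gamma\mapsto\delta_\gamma\otimes\delta_\gamma$, and put
$$\omega(c)=\tilde\varphi(V^*cV),\qquad c\in A\otimes_{\min}A.$$
The matrix of $V^*(a\otimes b)V$ is the entrywise product of the matrices of $a$ and $b$. In particular, $V^*(f_g\otimes f_g)V$ is the pointwise square of $f_g$, so
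$$\omega(f_g\otimes f_g)=\chi(g).\tag{3}$$

The operators $V^*(a\otimes1)V$ and $V^*(1\otimes a)V$ both equal the diagonal operator with entries $E(a)(r(\gamma))$. So the two marginals of $\omega$ are the same state $\psi$. It lies in the weak\* closed convex hull of the states $\epsilon_y=E(\cdot)(y)$, $y\in G^0$, and it restricts to evaluation at $x$ on $C(G^0)$. In particular $\psi(e)=1$.

**Step 2: the function $g\mapsto\psi(u_g)=\psi(f_g)$ is reduced.** The state $\psi$ is the barycentre of a probability measure on the weak\* closure of $\{\epsilon_y\}$. Since $\psi|_{C(G^0)}$ is pure, this measure is concentrated on states $\theta=\lim\epsilon_{y_n}$ with $y_n\to x$.

Fix such a $\theta$ and fix $g\in\Gamma$. If $y_n\notin B_g$, then $f_g(y_n)=0$. Any subsequence of $(y_n)$ lying in $B_g$ converges to $g$, because the source map is a homeomorphism on $B_g$. Thus $\theta(f_g)\in\{0,1\}$, and $\theta(f_g)=1$ implies $g\in\overline{G^0}$.

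A normalized $\{0,1\}$-valued positive definite function is the indicator of a subgroup. Here that subgroup is amenable by (AH), so $g\mapsto\theta(f_g)$ is reduced. Integrating over $\theta$ proves the claim.

**Step 3: local reflexivity.** Let $N\subset eA^{**}e$ be the von Neumann algebra generated by the $u_g$, and let $z\in N$ be the central support of $\psi|_N$. The GNS representation of $\psi|_N$ is faithful on $zN$. By Step 2, the representation $v_g=zu_g$ therefore extends to $C_r^*(\Gamma)$.

Write the GNS representation of $\omega$ as $\rho_1\times\rho_2$. Apply (c) in the first variable with $B=A$, and then in the second variable with $B=A^{**}$. This shows that $\bar\rho_1\times\bar\rho_2$ is min-continuous. Hence $\omega$ extends to a state $\bar\omega$ of $A^{**}\otimes_{\min}A^{**}$ whose marginals are the normal extension of $\psi$.

Since $\psi(z)=1$, we have $\bar\omega(z\otimes z)=1$. Since $zf_gz=v_g$, equation (3) gives $\chi(g)=\bar\omega(v_g\otimes v_g)$. For finitely supported scalars $c_g$, Fell's absorption principle now gives
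$$\Big|\sum c_g\chi(g)\Big|\le\Big\|\sum c_g\,v_g\otimes v_g\Big\|_{\min}\le\Big\|\sum c_g\,\lambda_g\otimes\lambda_g\Big\|=\Big\|\sum c_g\lambda_g\Big\|.$$
So $\chi$ is reduced. ∎

### Proof of the rest of Theorem A

We use only that $C_e^*(G_x^x)=C_r^*(G_x^x)$ for almost every $x$. This equality is automatic when $G_x^x$ is amenable.

A trace on the full C\*-algebra of a discrete group factors through the reduced algebra if and only if it vanishes off the amenable radical. One direction is [BKKO, Theorem 4.1]. The other holds because a positive definite function supported on an amenable subgroup is reduced. Together with (b), this proves statement 2, and hence the "if" part of statement 3.

For the converse, we check that the field $\tau_x=1_{\operatorname{Rad}(G_x^x)}$ is measurable (compare [Bo, §3]). A countable cover by bisections gives Borel maps $g_n:G^0\to G$ with $G_x^x=\{g_n(x):n\in\mathbb N\}$. The element $g_n(x)$ lies in the radical exactly when the following holds: for each finite set of its conjugates and each $k$, some nonempty finite subset of $G_x^x$ is $1/k$-invariant under those conjugates. This condition is built from equalities between words in the $g_m(x)$ using countable quantifiers, so it is Borel.

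The field is conjugation invariant. By (a) and statement 2, it defines a trace on $C_r^*(G)$ extending $\mu$. By (a), this trace is canonical only if the radicals are trivial almost everywhere. ∎

**Both hypotheses are needed.** Example 3.2 of [CN] is Hausdorff, has only trivial and nonabelian free isotropy groups, and has noncanonical traces on its reduced algebra. So local reflexivity cannot be omitted.

For (AH), take the group bundle over $\mathbb N\cup\{\infty\}$ with trivial fibres over $\mathbb N$ and fibre $\mathbb F_2$ at $\infty$. Its reduced algebra embeds in $C(\mathbb N\cup\{\infty\})\oplus C_r^*(\mathbb F_2)$, so it is exact. But $\lim_n\epsilon_n$ is a noncanonical trace extending $\delta_\infty$.

**A further consequence.** Let $G$ be minimal and Hausdorff, with $C_r^*(G)$ locally reflexive. By Theorem A(1) and the characterization of simplicity in [Bo], $C_r^*(G)$ is simple if and only if a single isotropy group is C\*-simple. Whether a single point suffices in general is left open in [Bo].

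## 3. Finite models for affine maps

For a finite set $I$, let $P(I)$ be the simplex of probability vectors with the $\ell^1$ metric. Affine maps between such simplices are contractions. A map $q:J\to I$ induces a map $P(J)\to P(I)$, also written $q$. Distances between maps are uniform distances. A *thread* is a point of an inverse limit.

**Lemma 1.** *Let $B_n,\tilde B_n:P(I_{n+1})\to P(I_n)$ be affine maps with $\sum\|B_n-\tilde B_n\|<\infty$. For each $B$-thread $(u_n)$ there is a unique $\tilde B$-thread $(\tilde u_n)$ with $\|u_n-\tilde u_n\|\to0$. This correspondence is an affine homeomorphism of the inverse limits.*

*Proof.* Put $\tilde u_n=\lim_m\tilde B_n\cdots\tilde B_{m-1}u_m$. Successive terms differ by at most $\|B_m-\tilde B_m\|$, so the convergence is uniform and $\|u_n-\tilde u_n\|\to0$. The distance between two threads of the same system is nondecreasing in $n$, which gives uniqueness. Exchanging the two systems gives the inverse. ∎

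**Proposition 2.** *Suppose that $\pi:L\to K$ preserves extreme points. There are maps of finite sets $q_n:J_n\to I_n$ ($n\geq1$) and affine maps with rational matrices*
$$A_n:P(J_{n+1})\to P(J_n),\qquad B_n:P(I_{n+1})\to P(I_n)$$
*such that $q_nA_n=B_nq_{n+1}$ and $\pi$ is isomorphic to $\varprojlim q_n$.*

This is a relative version of the Lazar–Lindenstrauss representation of a simplex [LL]. We use the following case of Lazar's selection theorem [La].

> If $L$ is a metrizable Choquet simplex and $O\subset L\times P(J)$ is convex, relatively open and projects onto $L$, then some continuous affine map $L\to P(J)$ has its graph in $\overline O$.

*Proof.* Realize $K$ and $L$ as norm compact convex subsets of a Hilbert space. If $L=\emptyset$, take $J_n=\emptyset$ and keep only the parts of the argument that concern $K$.

**Step 1.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\nu\in L$, and let $\rho$ be a finitely supported probability measure on $K$ with $\|\operatorname{bar}\rho-\pi\nu\|\le\delta$. Then there is a finitely supported probability measure $\sigma$ on*
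$$\{(\mu,\nu')\in\operatorname{supp}\rho\times L:\|\mu-\pi\nu'\|<\varepsilon\}$$
*whose marginals satisfy $\|\sigma_K-\rho\|_1<\varepsilon$ and $\|\operatorname{bar}\sigma_L-\nu\|<\varepsilon$.*

Otherwise, take counterexamples $(\rho_k,\nu_k)$ with $\delta\to0$. We may assume that they converge to $(\rho,\nu)$, so that $\operatorname{bar}\rho=\pi\nu$. Choose finitely many disjoint Borel sets $K_l\subset K$ of diameter less than $\varepsilon$ and with $\rho$-null boundaries, such that $t_l=\rho(K_l)>0$ and $\sum t_l=1$. Let $\mu^l$ be the barycentre of $t_l^{-1}\rho|_{K_l}$.

Let $m$ and $m_l$ be the measures on extreme points that represent $\nu$ and $\mu^l$. By hypothesis, $\pi_*m$ is concentrated on extreme points. Uniqueness of such representations gives $\pi_*m=\sum t_lm_l$. Put $h_l=dm_l/d\pi_*m$, and let $\nu^l$ be the barycentre of $(h_l\circ\pi)m$. Then $\pi\nu^l=\mu^l$ and $\sum t_l\nu^l=\nu$.

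Since $\rho_k(K_l)\to t_l$, the normalization of $\sum_l\rho_k|_{K_l}\otimes\delta_{\nu^l}$ has the required properties for $(\rho_k,\nu_k)$ when $k$ is large. This is a contradiction.

**Step 2.** *For every $\varepsilon>0$ there are a map of finite sets $q:J\to I$ and continuous affine maps*
$$L\xrightarrow{a}P(J)\xrightarrow{a'}L,\qquad K\xrightarrow{b}P(I)\xrightarrow{b'}K$$
*such that $\|a'a-\mathrm{id}\|$, $\|b'b-\mathrm{id}\|$, $\|\pi a'-b'q\|$ and $\|qa-b\pi\|$ are all at most $\varepsilon$.*

Take $\delta\le\varepsilon$ as in Step 1. Let $I\subset K$ be a finite $\delta/2$-net, and let $b'$ be the barycentre map. Lazar's theorem gives $b$ with $\|b'b-\mathrm{id}\|\le\delta$.

For each $\nu\in L$, apply Step 1 to $\rho=b\pi\nu$. With $\sigma$ fixed, the two strict inequalities persist on a neighbourhood of $\nu$. By compactness, finitely many measures $\sigma$ serve for all $\nu$. Let $J\subset I\times L$ be the union of their supports. Let $q$ be the first projection, and let $a'$ be the barycentre of the second marginal. Then $\|\pi a'-b'q\|\le\varepsilon$. To obtain $a$, apply Lazar's theorem to
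$$\{(\nu,\sigma):\|q\sigma-b\pi\nu\|<\varepsilon,\ \|a'\sigma-\nu\|<\varepsilon\}.$$

**Step 3: passing to the limit.** Apply Step 2 with numbers $\varepsilon_n\le2^{-n}$. Choose $\varepsilon_{n+1}$ so small that $a_n$ and $b_n$ send points at distance at most $\varepsilon_{n+1}$ to points at distance at most $2^{-n}$. Put $A_n=a_na'_{n+1}$ and $B_n=b_nb'_{n+1}$. Then
$$\|A_na_{n+1}-a_n\|\le2^{-n},\qquad \|q_nA_n-B_nq_{n+1}\|\le2^{1-n}.$$
Hence $\alpha_n=\lim_mA_n\cdots A_{m-1}a_m$ exists and satisfies $\|\alpha_n-a_n\|\le2^{1-n}$. These maps define a continuous affine map $\alpha:L\to\varprojlim P(J_n)$.

The maps $a_n'$ are uniformly Lipschitz, so $a_n'\alpha_n\to\mathrm{id}$. Thus $\alpha$ is injective. Given a thread $(u_n)$, put $\nu_m=a'_{m+1}u_{m+1}$. Then $a_m\nu_m=u_m$, so $\|\alpha_n\nu_m-u_n\|\le2^{1-m}$ for $n\le m$. By compactness, $\alpha$ is onto.

In the same way we obtain an affine homeomorphism $\beta:K\to\varprojlim P(I_n)$. Moreover,
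$$\|q_n\alpha_n\nu-\beta_n\pi\nu\|\to0\qquad(\nu\in L).\tag{4}$$

**Step 4: exact commutation.** Perturb $A_n$ and $B_n$ by at most $2^{-n}$ to make them rational. The defects $\eta_n=\|q_nA_n-B_nq_{n+1}\|$ remain summable.

For each $i\in q_{n+1}(J_{n+1})$ choose a preimage $j(i)$, and replace $B_ni$ by $q_nA_nj(i)$. This changes $B_n$ by at most $\eta_n$. Now, for every $j\in J_{n+1}$, the vector $B_nq_{n+1}j$ is supported in $q_n(J_n)$ and lies within $2\eta_n$ of $q_nA_nj$.

Rescale $A_nj$ on each fibre of $q_n$ so that these two vectors agree. On a fibre where $A_nj$ vanishes, put the required mass at one point. This changes $A_n$ by at most $2\eta_n$ and preserves rationality.

By Lemma 1, the new inverse limits are still identified with $L$ and $K$, and (4) still holds. The two sequences in (4) are now threads of the same system, so they are equal. ∎

## 4. Realization by an almost one-to-one extension

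Write $M_\Lambda(X)$ for the invariant probability measures of an action of $\Lambda$ on $X$. A factor map $p:Z\to X$ of minimal compact metrizable systems is *almost one-to-one* if some fibre is a singleton. The points with singleton fibre then form an invariant dense $G_\delta$ set $X_0\subset X$.

**Proposition 3.** *Suppose that $\pi:L\to K$ preserves extreme points. There are a countable group $\Lambda$ and an almost one-to-one factor map $p:Z\to X$ of minimal zero-dimensional compact metrizable $\Lambda$-spaces such that $p_*:M_\Lambda(Z)\to M_\Lambda(X)$ is isomorphic to $\pi$.*

We first use a Toeplitz-type construction, in the spirit of [D], to realize $\pi$ together with an extra copy of $K$ upstairs. We then remove that copy by a paradoxical decomposition. Related paradoxical phenomena appear in [DF] and [CG].

*Proof.* **Step 1: the spaces.** Take the data of Proposition 2 and put $C_n=J_n\sqcup I_n$. Call the letters in $J_n$ *good* and those in $I_n$ *bad*. Extend $q_n$ to $C_n$ by the identity on $I_n$.

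Choose nonempty finite sets $F_n$ and maps $\sigma_n:C_{n+1}\times F_n\to C_n$ with these two properties:

- for uniformly distributed $d\in F_n$, the letter $\sigma_n(c,d)$ has distribution $A_nc$ if $c$ is good, and $B_nc$ if $c$ is bad;
- $q_n\sigma_n(c,d)=\sigma_n(q_{n+1}c,d)$.

This is possible whenever $|F_n|$ is a multiple of all denominators in $A_n$ and $B_n$. Define $\sigma_n$ first on bad letters, and then subdivide its level sets using $q_nA_n=B_nq_{n+1}$. Note that for $d\in F_n$ the map $\sigma_n(\cdot,d)$ sends good letters to good letters and bad letters to bad letters.

Put $D_n=F_n\sqcup C_n$, and call its elements *digits*. The digits $d\in C_n$ are *resets*; for these put $\sigma_n(c,d)=d$. Choose the $F_n$ successively so large that
$$\theta_n:=|C_n|/|D_n|\le2^{-n},\qquad |D_{n+1}|\ge2|F_n||I_{n+1}|.$$
Define
$$W=\Big\{(c_n,d_n)_n\in\prod_n (C_n\times D_n):c_n=\sigma_n(c_{n+1},d_n)\text{ for all }n\Big\},$$
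$$X=\Big\{(i_n,d_n)_n\in\prod_n (I_n\times D_n):i_n=q_n\sigma_n(i_{n+1},d_n)\text{ for all }n\Big\}.$$
The maps $q_n$ induce a continuous map $q:W\to X$.

Give each $D_n$ a group structure. The group $\Lambda_0=\bigoplus D_n$ acts on both spaces. An element supported in $[1,N]$ translates the first $N$ digits, keeps the coordinates beyond $N$, and recomputes the first $N$ letters. The map $q$ is equivariant.

The cylinders that prescribe $d_1,\dots,d_{n-1}$ and the $n$th letter form a basis of each space. Every orbit meets every cylinder, because $d_n$ can be changed to a suitable reset. So both actions are minimal and $q$ is onto. A point of $X$ with infinitely many resets has exactly one preimage.

**Step 2: invariant measures.** A $\Lambda_0$-invariant measure on $W$ gives the cylinder $(d_1,\dots,d_{n-1},c_n)$ the mass $u_n(c_n)/(|D_1|\cdots|D_{n-1}|)$, where $u_n\in P(C_n)$. Such masses define an invariant measure exactly when
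$$u_n=(1-\theta_n)(A_n\oplus B_n)u_{n+1}+\theta_n\,\mathrm{unif}_{C_n}.$$
The analogous statement holds for $X$. Lemma 1 therefore gives
$$M_{\Lambda_0}(W)\cong\varprojlim(P(C_n),A_n\oplus B_n),\qquad M_{\Lambda_0}(X)\cong\varprojlim(P(I_n),B_n)\cong K,$$
with $q_*$ corresponding to $\varprojlim q_n$. Consequently
$$L'=\{\nu\in M_{\Lambda_0}(W):\nu(c_n\text{ is bad})\to0\}$$
is a copy of $L$ on which $q_*$ is $\pi$.

Let $V_n\subset W$ be the clopen set where $c_n$ is bad and none of $d_1,\dots,d_{n-1}$ is a reset. These sets decrease; let $V_\infty$ be their intersection. We have
$$\nu(V_n)=\nu(c_n\text{ is bad})\prod_{m<n}(1-\theta_m),$$
and the infinite product is positive. Hence
$$L'=\{\nu\in M_{\Lambda_0}(W):\nu(V_\infty)=0\}.\tag{5}$$

**Step 3: four involutions.** The set $H_n=V_n\setminus V_{n+1}$ consists of the points whose first reset occurs at position $n$ and is bad. Choose injections
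$$\iota_n:\{0,1\}\times F_n\times I_{n+1}\to D_{n+1}.$$
For $k\in\{0,1\}$ define $s_{n,k}:H_{n+1}\to H_n$ by applying the element of $\Lambda_0$ that makes the replacement
$$(d_n,d_{n+1})\longmapsto\big(\sigma_n(d_{n+1},d_n),\ \iota_n(k,d_n,d_{n+1})\big).$$
On $H_{n+1}$ we have $c_{n+1}=d_{n+1}$, so the new $n$th digit is the reset $c_n$. Therefore $s_{n,k}$ changes no coordinate of index less than $n$. The maps $s_{n,0}$ and $s_{n,1}$ are homeomorphisms onto disjoint clopen subsets of $H_n$.

For $k,e\in\{0,1\}$ define an involution $g_{k,e}$ of $W$. For every $n\equiv e\pmod 2$ it equals $s_{n,k}$ on $H_{n+1}$ and $s_{n,k}^{-1}$ on $s_{n,k}(H_{n+1})$. Elsewhere it is the identity. These swaps have disjoint clopen supports and their displacements tend to zero, so $g_{k,e}$ is continuous. The element of $\Lambda_0$ that it applies at a point depends only on the digits, so it descends to a homeomorphism of $X$.

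Let $\Lambda$ be generated by $\Lambda_0$ and these four involutions. On both $W$ and $X$, each involution is given by elements of $\Lambda_0$ on the pieces of a countable Borel partition. Thus $\Lambda$ and $\Lambda_0$ have the same orbits and the same invariant measures on these spaces.

**Step 4: the extension.** Put $O=\bigcup_{n\text{ odd}}H_n$. Its indicator is continuous off $V_\infty$. The invariant set $W_0=W\setminus\Lambda V_\infty$ contains every point with infinitely many resets. Let $Z\subset W\times\{0,1\}^\Lambda$ be the closure of the graph of the continuous map
$$W_0\ni w\longmapsto(1_O(\lambda w))_{\lambda\in\Lambda}.$$
The group $\Lambda$ acts on $Z$, by shifts in the second coordinate.

The projection $Z\to W$ has singleton fibres over $W_0$. Every nonempty closed invariant subset of $Z$ projects onto $W$, and so contains the graph. Hence $Z$ is minimal. The composite $p:Z\to W\to X$ is almost one-to-one.

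By (5), each $\nu\in L'$ is concentrated on $W_0$. It therefore has a unique lift to $Z$, and this lift is invariant.

Conversely, let $\zeta\in M_\Lambda(Z)$. Let $\tilde V_n\subset Z$ be the preimage of $V_n$. Let $\tilde O\subset Z$ be the clopen set where the coordinate at the identity of $\Lambda$ equals $1$. Consider the four clopen sets
$$g_{k,0}(\tilde V_{n+1}\cap\tilde O),\qquad g_{k,1}(\tilde V_{n+1}\setminus\tilde O)\qquad(k=0,1).$$
They are pairwise disjoint and contained in $\tilde V_n$. It suffices to check this on the dense copy of $W_0$, where they are the unions of the sets $s_{m,k}(H_{m+1})$ over even, respectively odd, $m\ge n$.

Hence $2\zeta(\tilde V_{n+1})\le\zeta(\tilde V_n)$ for all $n$. By (5), the image of $\zeta$ in $W$ lies in $L'$. So $M_\Lambda(Z)\cong L'$, and $p_*$ is isomorphic to $\pi$. ∎

## 5. From extensions to essential algebras

**Proposition 4.** *Let $p:Z\to X$ be an almost one-to-one factor map of minimal zero-dimensional compact metrizable $\Lambda$-spaces, with $\Lambda$ countable. There is a minimal action of a countable group on the Cantor set whose groupoid of germs $G$ has $R_{\rm ess}$ isomorphic to $p_*$ and $C^*_{\rm ess}(G)$ simple and exact.*

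For each clopen set $U\subset Z$ we introduce a free group that generically acts freely over $U$ and trivially elsewhere. Its spectral gap puts $1_U$ into the essential algebra, although $1_U$ need not define a continuous function on the unit space.

*Proof.* Replacing $\Lambda$ by a free group that maps onto it, we may assume that $\Lambda$ is free. Let $Y$ be the profinite completion of $\mathbb F_2$, so that $\mathbb F_2$ is a dense subgroup of $Y$.

Let $\mathcal T$ be the countable set of pairs $t=(\lambda,U)$ with $\lambda\in\Lambda$ and $U\subset Z$ clopen, and write $U_t=U$. The diagonal action of $\Lambda$ on $\mathcal T$ is free. Put
$$X_t=X\setminus\big(p(U_t)\cap p(Z\setminus U_t)\big).$$
This open set contains $X_0$, and $X_{\lambda t}=\lambda X_t$.

**Step 1: the spaces.** Let $\hat X$ be the quotient of $X\times Y^{\mathcal T}$ in which $(x,y)\sim(x,y')$ if $y_t=y_t'$ for all $t$ with $x\in X_t$. Consider the indicators of clopen subsets of $X$, together with the functions $1_D(x)1_{D'}(y_t)$ for $D\subset X_t$ compact open and $D'\subset Y$ clopen. These countably many continuous functions are constant on classes and separate them. Hence $\hat X$ is compact, metrizable and zero-dimensional.

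Define $\hat Z$ from $Z\times Y^{\mathcal T}$ in the same way, using the condition $p(z)\in X_t$. The induced surjection $\hat p:\hat Z\to\hat X$ has a singleton fibre at every $[x,y]$ with $x\in X_0$.

The compact group $Y^{\mathcal T}$ acts on both spaces by left translation, with orbit spaces $X$ and $Z$. The group $\Lambda$ acts on $\hat X$ by $\lambda[x,y]=[\lambda x,(y_{\lambda^{-1}t})_t]$, and likewise on $\hat Z$. We obtain actions of the countable group
$$\Delta=N\rtimes\Lambda,\qquad N=\bigoplus_{\mathcal T}\mathbb F_2.$$

Since $N$ is dense in $Y^{\mathcal T}$, closed sets and measures that are invariant under $N$ are invariant under $Y^{\mathcal T}$. It follows that both $\Delta$-actions are minimal and that projection gives
$$M_\Delta(\hat X)\cong M_\Lambda(X),\qquad M_\Delta(\hat Z)\cong M_\Lambda(Z).\tag{6}$$
The inverse maps come from taking products with Haar measure. Being infinite and minimal, $\hat X$ has no isolated points, so it is a Cantor set.

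Let $\Omega\subset\hat X$ consist of the points over $X_0$ with trivial $\Delta$-stabilizer. It contains $[x,y]$ whenever $x\in X_0$ and the cosets $\mathbb F_2y_t$ are pairwise distinct. Thus it is a nonempty invariant $G_\delta$ set, and is dense. We also regard $\Omega$ as a dense subset of $\hat Z$.

**Step 2: the groupoid.** For $t\in\mathcal T$ and $a\in\mathbb F_2$, define a homeomorphism $h_{t,a}$ of $\hat Z$. It multiplies $y_t$ on the left by $a$ if $z\in U_t$, and does nothing otherwise.

This map descends through $\hat p$ to a homeomorphism of $\hat X$. Indeed, if $x\in X_t$, then $p^{-1}(x)$ lies entirely inside or entirely outside $U_t$. If $x\notin X_t$, then the coordinate $y_t$ has been forgotten.

Let $\Gamma$ be the group generated by $\Delta$ and all $h_{t,a}$, and let $G$ be the groupoid of germs of its action on $\hat X$. Each $h_{t,a}$ is given by elements of $\Delta$ on two Borel pieces of $\hat X$. Therefore
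$$M(G)=M_\Delta(\hat X).\tag{7}$$

On $\hat Z$, each $\gamma\in\Gamma$ is given by elements of $\Delta$ on a finite clopen partition. For $\omega\in\Omega$, every neighbourhood of $\omega$ in $\hat Z$ contains the preimage of a neighbourhood of $\omega$ in $\hat X$, because the fibre is a singleton. So $\gamma$ agrees with an element of $\Delta$ near $\omega$ in $\hat X$.

It follows that $\Omega$ is $G$-invariant and that the range map identifies the source fibre $G_\omega$ with the free orbit $\Delta\omega$. Taking one regular representation for each orbit gives a representation $\rho$ of $C^*(G)$ on $\ell^2\Omega$ with
$$E(b^*b)(\omega)=\|\rho(b)\delta_\omega\|^2\qquad(b\in C^*(G),\ \omega\in\Omega).$$

Let $u_\gamma$ be the indicator of the bisection of germs of $\gamma$. The elements $fu_\gamma$, with $f\in C(\hat X)$, span a dense subalgebra of $C^*(G)$. Near a point of $\Omega$, the map $\gamma$ either is the identity or has no fixed points, so $E(u_\gamma)$ is constant there. By uniform approximation, every $E(b)$ is continuous at every point of $\Omega$.

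Since $\Omega$ is comeagre, $E(b^*b)$ vanishes off a meagre set if and only if it vanishes on $\Omega$. Hence
$$C^*_{\rm ess}(G)\cong\rho(C^*(G)).$$

**Step 3: the spectral gap.** Since $\Omega$ is a dense invariant subset of $\hat Z$ on which $\Delta$ acts freely, the natural representation of $C(\hat Z)\rtimes_r\Delta$ on $\ell^2\Omega$ is faithful. We claim that in this representation
$$\rho(C^*(G))=C(\hat Z)\rtimes_r\Delta.\tag{8}$$
The inclusion $\subset$ follows from the clopen partitions in Step 2.

For the reverse inclusion, let $e_t\in C(\hat Z)$ be the indicator of $\{[z,y]:z\in U_t\}$. These projections and $C(\hat X)$ separate the points of $\hat Z$, so they generate $C(\hat Z)$. It therefore suffices to show that $e_t\in\rho(C^*(G))$.

Let $\Sigma$ consist of the two free generators of $\mathbb F_2$ and their inverses. Let $m_t$ be the average of the four corresponding unitaries from the $t$th summand of $N$. It commutes with $e_t$. That summand acts freely on $\Omega$, so Kesten's theorem [Ke] gives $\|m_t\|=\sqrt3/2$. Now
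$$\frac14\sum_{a\in\Sigma}\rho(u_{h_{t,a}})=(1-e_t)+e_tm_t.$$
The powers of this operator converge in norm to $1-e_t$. This proves (8).

**Step 4: traces.** The action of $\Delta$ on $\hat Z$ is minimal and topologically free, so the algebra (8) is simple [AS]. The group $\Delta$ is exact, since free groups are exact and exactness passes to extensions and increasing unions. So the algebra (8) is exact [BO, Chapters 5 and 10].

The amenable radical of $\Delta$ is trivial. To see this, let $Q$ be an amenable normal subgroup. Each coordinate projection of $Q\cap N$ is an amenable normal subgroup of $\mathbb F_2$, hence trivial. Thus $Q\cap N$ is trivial and $Q$ centralizes $N$. The centralizer of $N$ is trivial, because $\Lambda$ acts freely on $\mathcal T$ and $\mathbb F_2$ has trivial centre.

For a group with trivial amenable radical, every invariant trace on a unital coefficient algebra has a unique tracial extension to the reduced crossed product ([BK, Theorem 1.3 and Corollary 1.4]; see also [BKKO, §4]). Hence
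$$T(C^*_{\rm ess}(G))\cong M_\Delta(\hat Z).$$
Under this identification and (7), the map $R_{\rm ess}$ is $\hat p_*$. By (6), it is isomorphic to $p_*$. ∎

### Proof of Theorem B

Propositions 3 and 4 give $1\Rightarrow3$, and $3\Rightarrow2$ is trivial.

For $2\Rightarrow1$, let $\tau$ be an extreme trace on $C^*_{\rm ess}(G)$, and put $\mu=R_{\rm ess}(\tau)$. The von Neumann algebra generated by the GNS representation of $\tau$ is a factor, and it contains $L^\infty(G^0,\mu)$. The indicator of an invariant Borel set commutes with every function supported in a bisection, so it is central. Thus every invariant Borel set has measure $0$ or $1$. So $\mu$ is ergodic, that is, extreme in $M(G)$. ∎

### Proof of Corollary C

Carry out the construction with $L=\emptyset$. Then take the product of each action in Section 5 with the translation action of $\bigoplus_{\mathbb N}\mathbb Z/2$ on $\prod_{\mathbb N}\mathbb Z/2$, letting the product group act.

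The new groupoid of germs is minimal, effective and ample, and its simplex of invariant measures is still $K$. Steps 2 and 3 of Proposition 4 apply with $\Omega\times\prod_{\mathbb N}\mathbb Z/2$ in place of $\Omega$. They show that its essential algebra is
$$(C(\hat Z)\rtimes_r\Delta)\otimes M_{2^\infty}.$$
This algebra is unital, simple, exact and $\mathcal Z$-stable, and it has no trace. Every such algebra is purely infinite [R]. ∎
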